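\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem*{CondA}{Condition A}
\newtheorem*{CondB}{Condition B}
\newtheorem*{CondD}{Condition D}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sE}{\mathbb E}
\newcommand{\sEo}{\mathbb E^\circ}
\newcommand{\sEs}{\mathbb E^\star}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\nor}[1]{\lVert#1\rVert}

\begin{document}

\title[Time Reversal of PDMPs by Counting Jumps]
{Time Reversal of Piecewise Deterministic Markov Processes by Counting Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\"opker and Palmowski on the time
reversal of a stationary PDMP, forced jumps included. By counting jumps we show
that the reversed process is a PDMP and identify its parameters. The proof uses
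no generator and no small-time expansion, and it needs no continuity of the jump
intensity or the jump measure.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the main theorem of L\"opker
and Palmowski \cite{LP}. Let $X_t$ be a stationary piecewise deterministic
Markov process (PDMP) with distribution $\nu$, jump intensity $\lambda$, jump
measure $\mu_x$ and boundary measure $\sigma$. The theorem says that, under an
absolute continuity condition, $X^\star_t=X_{(T-t)-}$ is a PDMP whose parameters
satisfy
\begin{equation}\label{flux}
\mu_x(dy)\big(\lambda(x)\nu(dx)+\sigma(dx)\big)
=\mu^\star_y(dx)\big(\lambda^\star(y)\nu(dy)+\sigma^\star(dy)\big).
\end{equation}
After normalisation the two sides are stationary distributions $\pi$ and
$\pi^\star$ of the embedded chains of jumps, and \eqref{flux} becomes
$\pi(A,B)=\pi^\star(B,A)$.

For Markov chains \eqref{flux} is classical (see \cite{Kelly}). Faggionato,
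Gabrielli and Ribezzi Crivellari \cite{FGR} reversed randomly switched flows
with a smooth positive stationary density, using the stationary equation and
Liouville's formula. The general case, in which the boundary can force jumps, is
due to \cite{LP}; our references are to the arXiv version. The proof there rests
on a limit formula for $\sigma$, a small-time expansion in four cases and a
generator computation. It imports the description of the generator and the
finiteness of $\sigma$ from \cite{Davis,Costa}, and the homogeneous Markov
property of $X^\star$ from Nagasawa \cite{Naga}. Later Conforti and L\'eonard
\cite{CL} reversed Markov processes with jumps through an integration by parts
formula for the carr\'e du champ. Bertazzi et al.\ \cite{BSSMD} applied this to
PDMPs on $\mathbb R^d$, not necessarily stationary, with a continuous intensity
and an assumption on the domain of the generator.

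Both sides of \eqref{flux} count the same jumps, so the real work is to show
that $X^\star$ is a PDMP. We do this by counting as well. A process is a PDMP
exactly when two identities hold for sums over its jumps, weighted by functions
of the past. The past of $X^\star$ lies in the future of $X$. Hence a weight can
be replaced by a function of time and the current state, and this function is
the same at a jump as at a fixed time. The two identities then reduce to the
definitions of $\lambda^\star$ and $\mu^\star$. None of the tools listed in the
previous paragraph is needed.

The ingredients are known. Proposition \ref{char} is an elementary case of
Jacod's theorem \cite{Jacod} that a marked point process is determined by its
compensator. Formula \eqref{campbell} and the telescoping argument for Theorem
\ref{chain} are standard in Palm calculus \cite{BB}. Obtaining an intensity as a
Radon--Nikodym derivative of a Palm measure is Papangelou's idea
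\cite{Papa,Bremaud}, which we use backwards in time; for the Markov property
under Palm measures see \cite{Miya}. The transposition of jump measures under
duality goes back to Getoor \cite{Getoor}, and Bect \cite{Bect} treats forced
and voluntary jumps together through their mean measure. Our contribution is to
combine these ideas into a direct proof. We quote none of these results. Beyond
basic integration theory we use only regular conditional distributions and
Kolmogorov's extension theorem on standard Borel spaces.

Section 1 sets up the counting identities and treats the embedded chain. Section
2 reverses the process and proves the main result, Theorem \ref{main}. Section 3
contains two examples. Our conditions (A), (B) and (D) are a subset of those in
\cite{LP} and keep their labels.

\subsection{Preliminaries}

The setting is that of \cite{Davis,LP}, and all sets and functions are Borel.
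Let $\sEo$ be a finite disjoint union of open subsets of Euclidean spaces, each
carrying a locally Lipschitz vector field, and let $\varphi(x,t)$ be the flow.
The active boundary $\Gamma$ consists of the boundary points at which an
integral curve in $\sEo$ ends, and the passive boundary $\Gamma^\star$ of those
at which one begins. Integral curves, including their end points, are unique and
do not explode in either direction of time. Put
\[
\sE=\sEo\cup\Gamma^\star,\qquad \sEs=\sEo\cup\Gamma,\qquad
\tau(x)=\inf\{t>0:\varphi(x,t)\notin\sEo\},\quad x\in\sE.
\]
Passing to the reversed flow $\varphi^\star(x,t)=\varphi(x,-t)$ interchanges
$\Gamma$ with $\Gamma^\star$ and $\sE$ with $\sEs$.

We say that a random path $(X_t)_{t\ge0}$ \emph{follows} $\varphi$ if there are
finite times $0=T_0<T_1<\cdots$, tending to infinity, and states $Q_n\in\sE$
such that $S_n=T_{n+1}-T_n\le\tau(Q_n)$,
\[
X_t=\varphi(Q_n,t-T_n),\qquad T_n\le t<T_{n+1},
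\]
and the left limit $W_{n+1}=\varphi(Q_n,S_n)\in\sEs$ differs from $Q_{n+1}$. The
$n$th jump $Z_n=(W_n,Q_n)$ is voluntary if $W_n\in\sEo$ and forced if
$W_n\in\Gamma$. We write $N_t$ for the number of jumps in $(0,t]$,
$H_n=(Q_0,T_1,Q_1,\dots,T_n,Q_n)$ for the history, and
$\theta_uX=(X_{u+t})_{t\ge0}$ for the shifted path.

Let $\lambda:\sE\to[0,\infty)$, let $\mu$ be a probability kernel from $\sEs$ to
$\sE$, and put $\Lambda_s(x)=\exp(-\int_0^s\lambda(\varphi(x,u))\,du)$. Let
$G_n(s)$ be a regular version of $P(S_n>s\mid H_n)$. A path that follows
$\varphi$ is a \emph{PDMP with jump intensity $\lambda$ and jump measure $\mu$}
if, for every $n\ge0$, almost surely
\begin{align}
G_n(s)&=\ind{s<\tau(Q_n)}\Lambda_s(Q_n)\quad\text{for all }s\ge0,\label{hold}\\
P(Q_{n+1}\in\cdot\mid H_n,S_n)&=\mu_{W_{n+1}}.\label{mark}
\end{align}
These rules determine the law of $X$ from that of $X_0$. Since
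$\Lambda_{s+u}(x)=\Lambda_s(x)\Lambda_u(\varphi(x,s))$, they make $X$ a
time-homogeneous Markov process.

The process to be reversed is constructed recursively from \eqref{hold} and
\eqref{mark}. Its law is $P_x$ if it starts in $x$, and $P_\nu$ if it starts
with distribution $\nu$. The usual conditions guarantee that the construction
yields a path that follows $\varphi$.

\begin{CondA} For every $x\in\sE$:
\begin{enumerate}
\item[(A$_1$)] $\int_0^\varepsilon\lambda(\varphi(x,s))\,ds<\infty$ for some
$\varepsilon>0$;
\item[(A$_2$)] $\int_0^\infty\lambda(\varphi(x,s))\,ds=\infty$ if
$\tau(x)=\infty$;
\item[(A$_3$)] $E_xN_t<\infty$ for all $t$;
\item[(A$_4$)] $\mu_x(\{x\})=0$.
\end{enumerate}
\end{CondA}

The recursion starts afresh at every jump, that is,
\begin{equation}\label{restart}
\text{given $H_n$, the path $\theta_{T_n}X$ has law $P_{Q_n}$.}
\end{equation}

\begin{CondB}\
\begin{enumerate}
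\item[(B$_1$)] $\nu$ is a stationary distribution, so that $P_\nu$ is invariant
under the shifts $\theta_u$;
\item[(B$_2$)] $\int\lambda\,d\nu<\infty$;
\item[(B$_5$)] $\mu_x(\{y:\tau(y)<h\})\to0$ as $h\to0$, uniformly in
$x\in\Gamma$.
\end{enumerate}
\end{CondB}

\begin{remark}
In \cite{LP} it is also assumed that $\lambda$ is continuous (B$_3$) and that
$\mu_x(B)$ is continuous along the flow for every Borel set $B$ (B$_4$). We need
neither.
\end{remark}

A \emph{weight} for $X$ is a non-negative function of the strict past, that is,
a process of the form
\[
F_t=f_n(H_n,t-T_n),\qquad T_n<t\le T_{n+1},
\]
with arbitrary functions $f_n\ge0$. Sums over jumps always run over $n\ge1$. The
next proposition does not use (A) or (B).

\begin{Proposition}\label{char}
A path that follows $\varphi$ is a PDMP with parameters $\lambda,\mu$ if and
only if, for all weights $F$ and all $B\subseteq\sE$,
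\begin{align}
E\sum_nF_{T_n}\ind{W_n\in\sEo}&=E\int_0^\infty F_t\,\lambda(X_t)\,dt,\label{c1}\\
E\sum_nF_{T_n}\ind{Q_n\in B}&=E\sum_nF_{T_n}\,\mu_{W_n}(B).\label{c2}
\end{align}
\end{Proposition}

\begin{proof}
By additivity it suffices to consider weights with a single non-zero function
$f=f_n$. For these, \eqref{c2} is the definition of the conditional distribution
in \eqref{mark}.

Put $\tau=\tau(Q_n)$ and $l(s)=\lambda(\varphi(Q_n,s))$. Since $W_{n+1}\in\sEo$
exactly when $S_n<\tau$, identity \eqref{c1} reads
\[
E\big(f(H_n,S_n)\ind{S_n<\tau}\big)=E\int_0^\tau f(H_n,s)\,l(s)G_n(s)\,ds.
\]
This holds for all $f$ if and only if, almost surely, the conditional law of
$S_n$ has density $lG_n$ on $(0,\tau)$, that is,
\begin{equation}\label{hazard}
G_n(s)=1-\int_0^sl(u)G_n(u)\,du,\qquad 0\le s<\tau.
\end{equation}
It remains to compare \eqref{hazard} with \eqref{hold}. As $0<S_n\le\tau$, we
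have $G_n(0)=1$ and $s_0=\inf\{s:G_n(s)=0\}\in(0,\tau]$. On $[0,s_0)$ both
equations say that $G_n$ is locally absolutely continuous with $G_n'=-lG_n$
almost everywhere. Given this, if $s_0<\tau$, then on $[s_0,\tau)$ both say that
$G_n(s_0-)=0$. So they are equivalent.
\end{proof}

\subsection{Stationarity}

Conditions (B$_2$) and (B$_5$) are used only in the following bound.

\begin{Proposition}\label{finite}
Under {\rm(A)} and {\rm(B)} we have $E_\nu N_1<\infty$.
\end{Proposition}

\begin{proof}
Choose $h>0$ such that $\mu_x(\{\tau<h\})\le1/2$ for all $x\in\Gamma$, and let
\[
a_n=P_\nu(T_n\le h,\,W_n\in\Gamma),\qquad b_n=P_\nu(T_n\le h,\,W_n\in\sEo).
\]
By \eqref{c1}, $b=\sum_nb_n=h\int\lambda\,d\nu$ is finite. If $n\ge1$ and jump
$n+1$ is forced and occurs by time $h$, then $\tau(Q_n)<h$. Hence
$a_{n+1}\le b_n+a_n/2$. Summing gives
$\sum_{n\le m}a_n\le1+b+\frac12\sum_{n\le m}a_n$ for every $m$. Thus
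$E_\nu N_h\le2+3b$, and stationarity gives the claim.
\end{proof}

For the rest of Section 1, $X$ is any stationary PDMP with distribution $\nu$
and $EN_1<\infty$. This will allow us to apply the results to the reversed
process too. Note that $\nu(\sEo)=1$, because $X_t\in\sEo$ except at the times
$T_n$. Define
\[
\xi(C)=E\sum_n\ind{T_n\le1,\;Z_n\in C},\qquad C\subseteq\sEs\times\sE,
\]
and write $\xi(A,B)=\xi(A\times B)$ and $\nor\xi=EN_1$. As in \cite{LP}, the
\emph{boundary measure} $\sigma(A)=\xi(A\cap\Gamma,\sE)$ is the mean number of
forced jumps from $A$ per unit time.

\begin{Proposition}\label{mean}
We have $\nor\xi>0$ and, for every function $g\ge0$,
\begin{equation}\label{campbell}
E\sum_ng(T_n,W_n,Q_n)=\int_0^\infty\!\!\int g(t,x,y)\,\xi(dx,dy)\,dt.
\end{equation}
Moreover,
\begin{equation}\label{xi}
\xi(dx,dy)=\mu_x(dy)\big(\lambda(x)\nu(dx)+\sigma(dx)\big).
\end{equation}
\end{Proposition}

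\begin{proof}
The mean number of jumps in $(0,t]$ with $Z_n\in C$ is non-decreasing in $t$
and, by stationarity, additive. So it equals $t\xi(C)$. The sets $(0,t]\times C$
determine the measure, which proves \eqref{campbell}. Also
$t\nor\xi=EN_t\to\infty$, so $\nor\xi>0$.

Now take the weight $F_t=\ind{t\le1,\,X_{t-}\in A}$. Then \eqref{c2} gives
$\xi(A,B)=\int_A\mu_x(B)\,\xi(dx,\sE)$ and \eqref{c1} gives
$\xi(A\cap\sEo,\sE)=\int_A\lambda\,d\nu$. Together with the definition of
$\sigma$, this is \eqref{xi}.
\end{proof}

\subsection{The embedded process}

Let $\pi=\xi/\nor\xi$, and let $\pi_Q$ be its second marginal. By \eqref{xi},
$\pi$ is the measure denoted by the same letter in \cite{LP}. By \eqref{hold}
and \eqref{mark}, the conditional law of $Z_{n+1}$ given $H_n$ is a function of
$Q_n$ alone, the same for all $n$. So $(Z_n)$ is a Markov chain.

\begin{Theorem}\label{chain}
The chain $(Z_n)$ has $\pi$ as a stationary distribution.
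\end{Theorem}

\begin{proof}
Let $K$ be its transition operator and let $0\le f\le1$. The event
$\{T_n\le t\}$ is determined by $H_n$, so \eqref{campbell} gives
\[
t\int Kf\,d\xi=E\sum_{n\le N_t}f(Z_{n+1}),\qquad
t\int f\,d\xi=E\sum_{n\le N_t}f(Z_n).
\]
The two sums differ by at most $1$. Divide by $t$ and let $t\to\infty$.
\end{proof}

\section{The reversed process}

\subsection{Definition}

Assume (A) and (B), and let $X$ have law $P_\nu$. Kolmogorov's theorem, applied
to path segments of unit length, extends $X$ to all real times in such a way
that $\theta_uX$ has law $P_\nu$ for every $u\in\mathbb R$. The law of
$(X_{(T-t)-})_{t\ge0}$ then does not depend on $T$, so we take $T=0$ and put
\[
X^\star_t=X_{(-t)-},\qquad t\ge0.
\]
Objects attached to $X^\star$ carry a star. This process is stationary, and its
distribution is $\nu$ because, by \eqref{campbell}, a fixed time is almost
surely not a jump time.

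Let $0>-T_1^\star>-T_2^\star>\cdots$ be the negative jump times of $X$. They do
not accumulate. There are infinitely many, since an interval of length $t$ is
free of jumps with probability $P_\nu(T_1>t)\to0$. Between them $X^\star$ runs
backwards through the flow segments of $X$. Thus $X^\star$ follows
$\varphi^\star$, and
\begin{equation}\label{swap}
\text{at time $-T_n^\star$ the process $X$ jumps from $Q_n^\star$ to $W_n^\star$.}
\end{equation}

\begin{CondD}\
\begin{enumerate}
\item[(D$_1$)] On $\sEo$ the measure $\pi_Q$ has a density $\beta$ with respect
to $\nu$.
\end{enumerate}
\end{CondD}

We do not need the local integrability of $\beta$ along the flow, which is
condition (D$_2$) in \cite{LP}. Take $\beta$ finite and put $\beta=0$ on
$\Gamma$. Define $\lambda^\star$ and, by disintegration, a probability kernel
$\mu^\star$ from $\sE$ to $\sEs$ through
\begin{equation}\label{param}
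\lambda^\star=\nor\xi\,\beta,\qquad \pi(dx,dy)=\mu^\star_y(dx)\,\pi_Q(dy).
\end{equation}

\begin{Proposition}\label{rev}
Under {\rm(A)}, {\rm(B)} and {\rm(D)}, $X^\star$ is a PDMP with flow
$\varphi^\star$, jump intensity $\lambda^\star$ and jump measure $\mu^\star$.
\end{Proposition}

\begin{proof}
We check \eqref{c1} and \eqref{c2} for $X^\star$. Let $F$ be a weight for
$X^\star$, given by functions $f_n$. It depends only on the path of $X$ after
time $-t$:
\[
F_t=\Psi(t,\theta_{-t}X)\qquad\text{for all }t>0.
\]
Explicitly, if the jump times of a path $w$ in $(0,t)$ are $t_1<\dots<t_n$, then
\[
\Psi(t,w)=f_n\big((w_{t-},\,t-t_n,\,w_{t_n-},\dots,t-t_1,\,w_{t_1-}),\,t_1\big),
\]
where $t_1=t$ if $n=0$. Put $g(t,y)=E_y\Psi(t,X)$.

Let $k\ge0$ be a function on $\sEs\times\sE$ and let $a>0$. We use \eqref{swap}
and the fact that $\theta_{-a}X$ has law $P_\nu$, then \eqref{restart}, and then
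\eqref{campbell}:
\begin{align*}
E\sum_{n:\,T_n^\star<a}F_{T_n^\star}\,k(Q_n^\star,W_n^\star)
&=E_\nu\sum_{n:\,T_n<a}\Psi(a-T_n,\theta_{T_n}X)\,k(W_n,Q_n)\\
&=E_\nu\sum_{n:\,T_n<a}g(a-T_n,Q_n)\,k(W_n,Q_n)\\
&=\int_0^a\!\!\int g(t,y)\,k(x,y)\,\xi(dx,dy)\,dt.
\end{align*}
By monotone convergence the first and last expressions also agree for
$a=\infty$.

By \eqref{param}, the last expression has the same value for
$k(x,y)=\ind{x\in A}$ as for $k(x,y)=\mu^\star_y(A)$. This is \eqref{c2} for
$X^\star$. For $k(x,y)=\ind{y\in\sEo}$ we get, by (D) and \eqref{param},
\[
E\sum_nF_{T_n^\star}\ind{W_n^\star\in\sEo}
=\int_0^\infty\!\!\int g(t,y)\lambda^\star(y)\,\nu(dy)\,dt
=\int_0^\infty E\big(F_t\,\lambda^\star(X_{-t})\big)\,dt,
\]
where the second equality holds because $\theta_{-t}X$ has law $P_\nu$. Since
$X_{-t}=X^\star_t$ except at jump times, this is \eqref{c1} for $X^\star$.
Proposition \ref{char}, applied to the flow $\varphi^\star$, completes the
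proof.
\end{proof}

\subsection{The parameters of the reversed process}

We can now prove \cite[Theorem 2]{LP}, together with the facts on which its
statement depends.

\begin{Theorem}\label{main}
Under {\rm(A)}, {\rm(B)} and {\rm(D)}, $X^\star$ is a stationary PDMP, and
\eqref{param} is a choice of its parameters. For every choice of parameters
$\lambda^\star,\mu^\star$ of $X^\star$, relation \eqref{flux} holds. The
measures $\pi$ and $\pi^\star$ are stationary distributions of $(Z_n)$ and
$(Z_n^\star)$, and
\[
\pi(A,B)=\pi^\star(B,A)\qquad
\text{for all Borel sets }A\subseteq\sEs,\ B\subseteq\sE.
\]
\end{Theorem}

\begin{proof}
The first assertion is Proposition \ref{rev}. By \eqref{swap}, $\xi^\star(B,A)$
is the mean number of jumps of $X$ from $A$ to $B$ during $[-1,0)$. By
stationarity and \eqref{campbell},
\[
\xi^\star(B,A)=\xi(A,B).
\]
In particular $\nor{\xi^\star}=\nor\xi$, which is finite by Proposition
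\ref{finite}. So Proposition \ref{mean} and Theorem \ref{chain} apply to both
processes. Inserting \eqref{xi} on both sides gives \eqref{flux}, and dividing
by $\nor\xi$ gives $\pi^\star(B,A)=\pi(A,B)$.
\end{proof}

\begin{remark}
Integrating \eqref{flux} over $x$ gives
$\lambda^\star(y)\nu(dy)+\sigma^\star(dy)=\nor\xi\,\pi_Q(dy)$. Hence
$\sigma^\star$ is the restriction of $\nor\xi\,\pi_Q$ to $\Gamma^\star$, and
\eqref{param} is the only choice of parameters, up to a $\nu$-null set for
$\lambda^\star$ and a $\pi_Q$-null set for $\mu^\star$. The proof of
\eqref{flux} used (D) only to know that $X^\star$ is a PDMP. So (D) is also
necessary for $X^\star$ to be a PDMP.
\end{remark}

\begin{remark}
The reversed parameters inherit (A) at all states that $X^\star$ visits, almost
surely. Since $\xi$ does not charge the diagonal, (A$_4$) holds after changing
$\mu^\star$ on a $\pi_Q$-null set. By \eqref{hold}, the fact that
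$0<S_n^\star<\infty$ gives (A$_1$) and (A$_2$) at $Q_n^\star$. Condition (A$_3$)
holds there because, for all $a$ and $t$,
\[
E\big((N^\star_{T_n^\star+t}-n)\ind{T_n^\star\le a}\big)\le(a+t)\nor\xi.
\]
These three properties pass to $\varphi^\star(Q_n^\star,s)$ for $s<S_n^\star$,
since then $G_n^\star(s)>0$.

In \cite[Proposition 4]{LP} the inheritance of (A) is stated without
restriction, but at unvisited states it can fail for an admissible $\beta$. Take
$\sE=\mathbb R$, $\varphi(x,t)=x+t$, $\lambda=1$ and $\mu_x$ uniform on $(0,1)$.
All conditions of \cite{LP} hold with $\beta(y)=1/(1-e^{-y})$ on $(0,1)$ and
$\beta=0$ elsewhere, yet $\lambda^\star=\beta$ violates (A$_2$) at every
$y\le0$. Such states affect neither the law of $X^\star$ nor Theorem \ref{main}.
\end{remark}

\section{Processes on the real line}

In both examples $\sEo=(0,\infty)$ and $\varphi(x,t)=x+t$, so that
$\Gamma=\emptyset$ and $\Gamma^\star=\{0\}$.

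\subsection{Renewal age process}

Let the lifetimes have a positive density $p$, tail $\bar p(x)=\int_x^\infty p$
and finite mean $m$. Then $\lambda=p/\bar p$, $\mu_x=\delta_0$ and
$\nu(dx)=\bar p(x)\,dx/m$, so $\xi(dx,dy)=m^{-1}p(x)\,dx\,\delta_0(dy)$.
Condition (D) holds with $\beta=0$, and every jump of $X^\star$ is forced:
\[
\lambda^\star=0,\qquad\sigma^\star(\{0\})=1/m,\qquad\mu_0^\star(dx)=p(x)\,dx.
\]
This is the residual lifetime process, as in \cite{LP}. Here $p$ need not be
continuous.

\subsection{TCP window size with halving}

Let $\lambda=1$ and $\mu_x=\delta_{x/2}$. Condition (B$_4$) of \cite{LP} fails,
as the set $\{x/2\}$ shows. The stationary distribution is the law of
$\sum_{k\ge0}2^{-k}e_k$ with independent standard exponential variables $e_k$,
and it has a positive density $\nu'$ on $(0,\infty)$. We have $\nor\xi=1$ and
$\pi_Q(dy)=2\nu'(2y)\,dy$, so Theorem \ref{main} applies and gives
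\[
\lambda^\star(y)=\frac{2\nu'(2y)}{\nu'(y)},\qquad\mu^\star_y=\delta_{2y}.
\]

\end{document}
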